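\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmint}{Theorem}
\newtheorem{corint}[thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
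\newcommand{\K}{\mathbb K}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbf{\Delta}}\newcommand{\LL}{\mathbf{\Lambda}_\infty}
\newcommand{\Cat}{\mathcal C\mathrm{at}}\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\soft}[1]{[\![#1]\!]}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ob}{ob}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Adjoint completions of $(\infty,2)$-categories]{Adjoint completions of $(\infty,2)$-categories and 2-simplicial objects without coherences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the result of repeatedly adjoining left and right adjoints to an $(\infty,2)$-category and inverting $2$-morphisms, as prescribed by a functor to a poset-enriched category. When the target is triangular, we construct an explicit model for this completion from a diagram of spaces, and compute its $1$- and $2$-morphisms as loop spaces and double loop spaces. Under finiteness and splitting assumptions, triangularity is also necessary. As an application, we remove all coherence data from the hypothesis of Abell\'an's universal property of the simplex $2$-category. A cosimplicial object in the \emph{homotopy category} of an $(\infty,2)$-category, whose cofaces and codegeneracies are adjoint, lifts to a $2$-cosimplicial object, uniquely up to equivalence. We prove the same for the paracyclic $2$-category and for lax-idempotent algebras.
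\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homotopy-coherent adjunction consists of infinitely many cells, but by a theorem of Riehl and Verity \cite{RV} it is determined by its left adjoint. Adjoining adjoints is therefore an economical way of presenting $(\infty,2)$-categories. The difficulty is to compute what has been presented.

Using free bifibrations, Abell\'an \cite[Theorems 3.2 and 4.6]{Ab} constructed a model for the $(\infty,2)$-category $\cC\soft{\cL}$ in which a class $\cL$ of $1$-morphisms of $\cC$ acquires right adjoints. When $\cC$ is an $(\infty,1)$-category, its mapping categories are localizations of categories of zig-zags of unbounded length \cite[Theorem 4.17]{Ab}. After imposing relations among the new adjoints and analysing the resulting localization, he obtained the universal property of the simplex $2$-category \cite[Theorem 5.21]{Ab}. In this paper we allow relations from the start, together with iterated adjoints on both sides, and look for a formula in which no localization is left to compute.

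We prescribe the adjoints and the relations by a functor $\varphi\colon\cC\to\K$ to a category enriched in posets. Adjoin a left or right adjoint to each $1$-morphism whose image has one, invert each $2$-morphism whose image is an identity, and repeat. The result is the \emph{adjoint completion}
\[
\cC\longrightarrow\cC\soft{\varphi}\longrightarrow\K .
\]
The second functor is \emph{saturated}: it reflects left adjoints, right adjoints and invertible $2$-morphisms. If it is an equivalence, we call $\varphi$ an \emph{adjoint localization}. We say that $\varphi$ is \emph{generating} if it is essentially surjective and all $1$-morphisms of $\K$ arise from those of $\cC$ by composing and taking adjoints (Definition~\ref{def:gen}).

For $x\in\K$, composition defines a functor from a coend to a poset,
\[
\K(\varphi-,x)\otimes_{\cC}\K(x,\varphi-)\longrightarrow\K(x,x).
\]
Let $\cO_x(\cC)$ be the geometric realization of its fibre over $\id_x$. These spaces form a diagram $\cO(\cC)$ on an $(\infty,1)$-category $\cR(\K)$, whose morphisms $y\to x$ are the ways of exhibiting $x$ as a retract of $y$. We call $\K$ \emph{triangular} if every inequality between $1$-morphisms can be reduced to an equality of isomorphisms by passing to mates along reflections and coreflections (Definition~\ref{def:tri}). Examples are the simplex $2$-category, its truncations, and linear relations between finite-dimensional vector spaces. Our main result says that $\cO(\cC)$ then determines the completion.

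\begin{thmint}[Theorems \ref{thm:adj} and \ref{thm:model}]\label{int:model}
There is an adjunction
\[
\cO\colon(\Cat_{(\infty,2)})_{/\K}\rightleftarrows\Fun(\cR(\K),\cS)\colon\K[-].
\]
If $\K$ is triangular, then $\cC\soft{\varphi}\simeq\K[\cO(\cC)]$ for every generating functor $\varphi\colon\cC\to\K$. Moreover, the adjunction restricts to an equivalence between saturated generating functors to $\K$ and diagrams of connected spaces on $\cR(\K)$.
\end{thmint}

The reduction of an inequality $f\leq g$ ends at an object of $\K$, which we call a \emph{support} of $f\leq g$. It governs the corresponding cells of the completion.

\begin{thmint}[Theorem \ref{thm:formula}]\label{int:formula}
Let $\K$ be triangular and let $\cC$ be any $(\infty,2)$-category with a generating functor $\varphi\colon\cC\to\K$. Then in $\cC\soft{\varphi}$:
\begin{enumerate}
\item the space of objects over $x$ is $\cO_x(\cC)$;
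\item the space of $1$-morphisms over $f$ with given endpoints is $\Omega\cO_z(\cC)$, where $z$ is a support of $f\leq f$;
\item the space of $2$-morphisms over $f\leq g$ with given boundary is the space of homotopies between two loops in $\cO_z(\cC)$, where $z$ is a support of $f\leq g$.
\end{enumerate}
A functor $\cC\to\K$ is an adjoint localization if and only if it is generating and every $\cO_x(\cC)$ is contractible.
\end{thmint}

These theorems do not contain the relation-free construction $\cC\soft{\cL}$, which is rarely poset-enriched. Within the poset-enriched setting, however, the hypothesis is essentially optimal.

\begin{thmint}[Theorem \ref{thm:sharp}]\label{int:sharp}
Suppose that $\K$ has finite mapping posets and that every idempotent comparable with an identity splits. Then part \textup{(1)} and the final criterion of Theorem~\ref{int:formula} hold for all $\varphi$ if and only if $\K$ is triangular.
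\end{thmint}

\subsection*{Applications}
Let $\DD$ be the simplex $2$-category, with its adjunctions $d_{i+1}\dashv s_i\dashv d_i$. Abell\'an's theorem, conjectured by Dyckerhoff, Kapranov, Schechtman and Soibelman \cite[Conjecture 3.3.7]{DKSS}, extends a functor $\Delta\to\cX$ to $\DD$ whenever the cosimplicial identities exhibit these adjunctions in $\cX$. Its input is a fully coherent cosimplicial object. We show that none of this coherence is needed.

Let $\LL$ be the paracyclic $2$-category. For $\K=\DD$ or $\LL$, with underlying category $K$, call a functor $X\colon K\to h\cX$ to the ordinary homotopy category \emph{admissible} if there exist adjunctions $X(d_{i+1})\dashv X(s_i)\dashv X(d_i)$ in $\cX$. Nothing is asked of their units and counits. Let $\N\to\K$ be the sequence of last cofaces $[0]\to[1]\to[2]\to\cdots$.

\begin{thmint}[Theorems \ref{thm:present} and \ref{thm:lift}, Corollary \ref{cor:lift}]\label{int:simplex}
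Let $\K$ be $\DD$ or $\LL$, and let $\cX$ be an $(\infty,2)$-category. Restriction
\[
\Fun(\K,\cX)\longrightarrow\Fun(\N,\cX)
\]
is the inclusion of a locally full sub-$(\infty,2)$-category. Its objects are the sequences which extend in $h\cX$ to admissible diagrams, and its $1$-morphisms are those which induce maps of these diagrams in $h\cX$. In particular, every admissible diagram $K\to h\cX$ lifts to a functor $\K\to\cX$, uniquely up to equivalence.
\end{thmint}

Thus $\DD$ is obtained from a \emph{free} category by adjoining adjoints and inverses, just as the walking adjunction is obtained from $[1]$. The theorem also holds for the truncations of $\DD$. With $K$ in place of $\N$, the same proof recovers Abell\'an's theorem and gives its paracyclic counterpart, which is also raised in \cite[\S3.3]{DKSS}. There is a monoidal consequence as well.

\begin{corint}[Corollary \ref{cor:kz}]\label{int:kz}
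Let $\cM$ be a monoidal $(\infty,2)$-category. Every monoid $(A,\mu,\eta)$ in $h\cM$ with $A\otimes\eta\dashv\mu\dashv\eta\otimes A$ lifts to a homotopy-coherent associative algebra in $\cM$.
\end{corint}

\subsection*{Relation to the literature}
The closest work is \cite{Ab}, from which we take three ideas. Triangularity abstracts the reduction by mates in \cite[Lemma 5.24]{Ab}. The spans in \S\ref{sec:para} are the first stage of the free bifibration. The use of the Rezk nerve there follows the proof of \cite[Theorem 5.1]{Ab}. Other constructions of free adjoints and free bifibrations appear in \cite{DPP,RR,CSZ}. Adjoints with Beck--Chevalley relations are studied in \cite{MS} by a calculus of fractions, and in \cite{Chu} for presentable $(\infty,2)$-categories.

Harpaz, Nuiten and Prasma \cite{HNP} describe the Quillen cohomology of an $(\infty,2)$-category by diagrams of spectra on its twisted $2$-cell category, and apply this to the walking adjunction. Our diagram $\cO(\cC)$ is an unstable analogue of their cotangent complex, evaluated on identity cells. The counterexample in Theorem~\ref{int:sharp} is built from their category.

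For stable $(\infty,1)$-categories, Dyckerhoff's categorified Dold--Kan correspondence \cite{Dy} already encodes a $2$-simplicial object by a sequence of functors; see \cite{He,Par} for duplicial and paracyclic versions. Theorem~\ref{int:simplex} uses a different sequence and assumes nothing about $\cX$. The two-dimensional antecedents of Corollary~\ref{int:kz} are due to Kock \cite{Ko} and Marmolejo \cite{Ma}, and coherent lax-idempotent algebras are studied by Abell\'an and Blom \cite{AB}. Further work of theirs on non-coherent lax idempotency is announced in \cite{Ab}. We have not seen it, and it may overlap with Corollary~\ref{int:kz}.

\section{Preliminaries}

\subsection{Conventions and recollections}

\begin{notation}\leavevmode
\begin{itemize}
\item We write $\cS$ for spaces, $\Cat$ for the $(\infty,2)$-category of $(\infty,1)$-categories, and $\Cat_{(\infty,2)}$ for the presentable $(\infty,1)$-category of $(\infty,2)$-categories. Connected spaces are nonempty. Large targets are handled by enlarging the universe.
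\item An $(\infty,2)$-category $\cX$ has an underlying $(\infty,1)$-category $\cX^{\leq1}$, whose homotopy category is $h\cX$. The realization of an $(\infty,1)$-category $A$ is $|A|$.
\item The walking adjunction is $\Adj$ and the walking $2$-morphism is $C_2$.
\item A \emph{locally full inclusion} is a functor which is a monomorphism on spaces of objects and fully faithful on mapping categories.
\item The letter $\K$ denotes a small poset-enriched category, and $K=\K^{\leq1}$.
\item For $W\colon\cC^\op\to\Cat$ and $F\colon\cC\to\Cat$, the weighted colimit $W\otimes_\cC F$ is characterized by $\Map(W\otimes_\cC F,E)\simeq\Map(F,\Fun(W,E))$. In each variable it preserves colimits and products with a fixed $(\infty,1)$-category, and tensoring with a representable functor is evaluation.
\end{itemize}
\end{notation}

We use the following known facts. A commutative square is \emph{adjointable} if its mate is invertible.

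\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{RV}; \cite[Theorem 5.1]{Ab})} The two restrictions $\Map(\Adj,\cX)\to\Map([1],\cX)$ are the inclusions of the components of left adjoints and of right adjoints.
\item \textup{(\cite[\S4]{Hau}; \cite[\S4.2]{AGH})} A $1$-morphism of $\Fun(\cA,\cX)$ is a left (right) adjoint if and only if its components are left (right) adjoints and its naturality squares are adjointable.
\item \textup{(\cite[Lemma A1.1.1]{Jo})} If $m$ is left or right adjoint to $e$ and there is some equivalence $em\simeq\id$, then the unit or counit relating $em$ and $\id$ is invertible.
\item \textup{(\cite[Lemma 2.3 and Remark 2.4]{Ab})} Let $(m,e)$ and $(m',e')$ be as in \textup{(3)}, adjoint on the same side. If there are equivalences $\beta m\simeq m'\alpha$ and $\alpha e\simeq e'\beta$, then any equivalence of either form defines an adjointable square.
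\end{enumerate}
\end{proposition}

The proof of (3) works in any $2$-category: transport the (co)monad structure of $em$ to $\id$, and use that endomorphisms of an identity commute.

\subsection{Adjoint localizations}

\begin{definition}
A functor of $(\infty,2)$-categories is \emph{saturated} if a $1$-morphism is a left (right) adjoint whenever its image is, and a $2$-morphism is invertible whenever its image is. An \emph{adjoint localization} is a functor which is left orthogonal to all saturated functors.
\end{definition}

By Proposition~\ref{prop:known}(1), the saturated functors are those right orthogonal to the two functors $[1]\to\Adj$ and to $C_2\to[1]$. Hence the two classes form a factorization system \cite[Proposition 5.5.5.7]{HTT}, whose left class is generated by these three functors. We write
\[
\cC\xrightarrow{\ \iota\ }\cC\soft{\varphi}\xrightarrow{\ \pi\ }\K
\]
for the factorization of $\varphi\colon\cC\to\K$. The functors $\cC\to\cC\soft{\cL}$ and $\cC\to\cC\soft{\cL}_{R,S}$ of \cite[\S4]{Ab} are examples of adjoint localizations.

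\begin{lemma}\label{lem:formal}
An adjoint localization $\iota\colon\cC\to\cD$ is an essentially surjective epimorphism, and $\iota^*\colon\Fun(\cD,\cX)\to\Fun(\cC,\cX)$ is a locally full inclusion for every $\cX$. The functors $\iota^\op$ and $\iota\times\cA$ are adjoint localizations for every $\cA$.
\end{lemma}
\begin{proof}
The inclusion of the essential image of $\iota$ is saturated, so it has a section. The diagonal $\cX\to\cX\times\cX$ is saturated, and orthogonality to it says that $\iota^*$ is a monomorphism on spaces of objects. By Proposition~\ref{prop:known}(2), the restriction $\Fun(C_2,\cX)\to\Fun(\partial C_2,\cX)$ is saturated. Orthogonality to it says that $\iota^*$ is fully faithful on mapping categories. Finally, saturated functors are preserved by $(-)^\op$ and, by the same proposition, by $\Fun(\cA,-)$.
\end{proof}

\begin{lemma}\label{lem:lifting}
Let $F\to H\leftarrow G$ be transformations of functors $\cD\to\Cat$, with $G\to H$ pointwise conservative. There is a saturated functor $\cE\to\cD$ with an equivalence
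\[
\Map_{/\cD}(\cC,\cE)\simeq\Map_{/H|_\cC}(F|_\cC,G|_\cC),
\]
natural in $\cC\to\cD$. In particular, lifts of $F\to H$ to $G$ extend uniquely along an adjoint localization $\cC\to\cD$.
\end{lemma}
\begin{proof}
The cospan is a functor $\cD\to\Fun(\Lambda^2_2,\Cat)$. Let $\cE$ be the pullback of $\Fun([2],\Cat)$ along it. This has the stated mapping property, and $\cE\to\cD$ reflects invertible $2$-morphisms.

A $1$-morphism of $\cE$ over a left or right adjoint gives a transformation of $[2]$-diagrams whose components are adjoints and whose squares at $0\to2$ and $1\to2$ are adjointable. Mates are compatible with pasting. So the mate of the square at $0\to1$ becomes invertible after applying a component of $G\to H$, and is therefore invertible. Now apply Proposition~\ref{prop:known}(2), noting that adjoints in a pullback are detected on the factors by part (1).
\end{proof}

\begin{definition}\label{def:gen}
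Given $\varphi\colon\cC\to\K$, let $\mathbb G(y,y')\subseteq\K(\varphi y,\varphi y')$, for $y,y'\in\cC$, be the smallest family of subsets which contains the images of the $\cC(y,y')$ and is closed under composition and under taking left and right adjoints. We call $\varphi$ \emph{generating} if it is essentially surjective and all these inclusions are equalities. We call it \emph{$1$-surjective} if it is essentially surjective on objects and on every mapping category.
\end{definition}

\begin{lemma}\label{lem:gen}
The functor $\varphi$ is generating if and only if $\pi\colon\cC\soft{\varphi}\to\K$ is $1$-surjective.
\end{lemma}
\begin{proof}
The images of the mapping categories under a saturated functor are closed under taking adjoints. Since $\iota$ is essentially surjective, this proves one direction. Conversely, the full subposets $\mathbb G(y,y')$ form a poset-enriched category $\mathbb G$ through which $\varphi$ factors, and $\mathbb G\to\K$ is saturated. So $\pi$ factors through $\mathbb G$ under $\cC$.
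\end{proof}

\section{The diagram of retracts}

In this section $\K$ is arbitrary. We construct the functor $\cO$ and show that it is unchanged by adjoining adjoints.

\begin{definition}
For $x\in\K$ and $f\colon y\to y'$, consider the poset
\[
R_x(f)=\{(a,c)\in\K(x,y)\times\K(y',x) : cfa=\id_x\},
\]
and put $R_x(y)=R_x(\id_y)$. The maps $R_x(y)\times R_{x'}(x)\to R_{x'}(y)$ sending $((a,c),(a',c'))$ to $(aa',c'c)$ define a poset-enriched category $\cR'$ with $\cR'(y,x)=R_x(y)$. Realizing its mapping posets gives an $(\infty,1)$-category $\cR(\K)$.
\end{definition}

\begin{construction}
Given $\varphi\colon\cC\to\K$, put $F_x=\K(x,\varphi-)$ and $W_x=\K(\varphi-,x)$. Composition induces $W_x\otimes_\cC F_x\to\K(x,x)$. Writing $(-)_{\id}$ for the fibre over $\id_x$, we set
\[
\cO_x(\cC)=\bigl|(W_x\otimes_\cC F_x)_{\id}\bigr|.
\]
The composition functor and the point $\id_x$ are natural in $x\in\cR'$. We thus obtain a functor $\cO\colon(\Cat_{(\infty,2)})_{/\K}\to\Fun(\cR(\K),\cS)$. It sends a single object $\{y\}\to\K$ to the functor $x\mapsto|R_x(y)|$ corepresented by $y$.
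\end{construction}

\begin{remark}\label{rem:exp}
The inclusion $j$ of a point into a poset $P$ is exponentiable, because an identity of $P$ has only the trivial factorization \cite[\S B.3]{HA}, \cite{AF}. So the fibre functor $j^*\colon\Cat_{/P}\to\Cat$ preserves colimits and has a right adjoint $j_*$. When $\cC$ is an ordinary category, the bar construction for weighted colimits therefore gives
\begin{equation}\label{eq:bar}
\cO_x(\cC)\simeq\colim_{[p]\in\Delta^\op}\ \coprod_{y_0\to\cdots\to y_p}\bigl|R_x(\varphi y_0\to\varphi y_p)\bigr|.
\end{equation}
\end{remark}

\begin{theorem}\label{thm:adj}
The functor $\cO$ preserves colimits and inverts adjoint localizations. It has a right adjoint $T\mapsto\K[T]$, and each $\K[T]\to\K$ is saturated.
\end{theorem}
\begin{proof}
Fix $x$ and a space $S$, and let $j$ be the inclusion of $\id_x$ into $P=\K(x,x)$. The fibre of $j_*S\to P$ is $S$ over $\id_x$ and a point elsewhere, so this functor is conservative. By adjunction, $\Map(\cO_x(\cC),S)$ is the space of lifts of $F_x\to\Fun(W_x,P)$ along
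\[
\Fun(W_x,j_*S)\longrightarrow\Fun(W_x,P).
\]
This cospan is restricted from $\K$, and its second leg is pointwise conservative. By Lemma~\ref{lem:lifting}, the functor $\Map(\cO_x(-),S)$ is represented by a saturated functor to $\K$. As $S$ is arbitrary, the first assertion follows. The right adjoint exists by presentability. Its values are saturated because $\cO$ inverts adjoint localizations.
\end{proof}

\begin{notation}\label{not:kappa}
For $\cD\to\K$, let $\ob_x\cD=\Map_{/\K}(\{x\},\cD)$ be the space of objects over $x$. By the Yoneda lemma, $\ob_x\K[T]\simeq T(x)$. The unit of the adjunction thus induces
\[
\kappa\colon\ob_x\cD\longrightarrow\cO_x(\cD),
\]
which sends $t$ to the class of $(\id_x,\id_x)\in W_x(t)\times F_x(t)$.
\end{notation}

\begin{definition}
A \emph{reflection pair at $y$} consists of $m\colon z\to y$ and $e\colon y\to z$ such that $em=\id_z$ and $me$ is comparable with $\id_y$. It is \emph{lower} if $me\leq\id_y$, so that $m\dashv e$, and \emph{upper} if $me\geq\id_y$, so that $e\dashv m$. It is \emph{proper} if $me\neq\id_y$.
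\end{definition}

\begin{lemma}\label{lem:edge}
Let $(m,e)$ be a reflection pair at $y$, and regard $[1]$ as lying over $\K$ through $m$. Then $\cO(\{y\})\to\cO([1])$ is an equivalence.
\end{lemma}
\begin{proof}
A coend over $[1]$ is a pushout, so $\cO_x([1])$ is the pushout of
\[
|R_x(z)|\longleftarrow|R_x(m)|\longrightarrow|R_x(y)|.
\]
The left map $(a,c)\mapsto(a,cm)$ has the section $(a,c)\mapsto(a,ce)$. The other composite $(a,c)\mapsto(a,cme)$ is comparable with the identity, so the left map is an equivalence.
\end{proof}

\section{Adding adjoints with relations}

\begin{definition}\label{def:tri}
An inequality $f\leq g$ in $\K(x,y)$ \emph{reduces}
\begin{itemize}
\item to $ef\leq eg$, if $(m,e)$ is a proper reflection pair at $y$ which is either lower with $mef=f$, or upper with $meg=g$;
\item to $fm\leq gm$, if $(m,e)$ is a proper reflection pair at $x$ which is either lower with $fme=f$, or upper with $gme=g$.
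\end{itemize}
It is \emph{irreducible} if it admits no reduction. We call $\K$ \emph{weakly triangular} if
\begin{enumerate}
\item there is no infinite sequence $\cdots\xrightarrow{m_2}y_1\xrightarrow{m_1}y_0$ with each $(m_i,e_i)$ a proper reflection pair, and
\item in every irreducible inequality $f\leq g$, both $f$ and $g$ are isomorphisms.
\end{enumerate}
We call $\K$ \emph{triangular} if moreover $f=g$ in (2).
\end{definition}

These conditions are invariant under reversing $1$- or $2$-morphisms. If $\K$ is triangular, every sequence of reductions of $f\leq g$ can be continued until it ends in an equality of isomorphisms. After composing with the inverse isomorphism, we obtain $a\colon z\to x$ and $c\colon y\to z$ with $cfa=cga=\id_z$. We call $(z,a,c)$, or just $z$, a \emph{support} of $f\leq g$.

We mark lifts along a functor $\cD\to\K$ with a tilde, and write $\cD(\tilde x,\tilde y)_f$ for the fibre of a mapping category over $f$. The two results of this section are the following.

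\begin{theorem}\label{thm:model}
Let $\K$ be triangular. For every generating $\varphi\colon\cC\to\K$, the unit $\cC\to\K[\cO(\cC)]$ identifies its target with $\cC\soft{\varphi}$. The adjunction of Theorem~\ref{thm:adj} restricts to an equivalence between saturated generating functors to $\K$ and functors $\cR(\K)\to\cS$ with connected values.
\end{theorem}

\begin{theorem}\label{thm:formula}
Let $\K$ be triangular, let $\varphi\colon\cC\to\K$ be generating, and put $\cD=\cC\soft{\varphi}$. Then $\ob_x\cD\simeq\cO_x(\cC)$ for every $x$. Let $(z,a,c)$ be a support of $f\leq g$ in $\K(x,y)$, and fix lifts $\tilde x,\tilde y$. There are lifts $\tilde a\colon\tilde z\to\tilde x$ and $\tilde c\colon\tilde y\to\tilde z$ such that whiskering induces equivalences
\[
\Map_{\cD(\tilde x,\tilde y)}(\tilde f,\tilde g)\simeq\Map_{\Omega\cO_z(\cC)}(\tilde c\tilde f\tilde a,\ \tilde c\tilde g\tilde a)
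\]
for all lifts $\tilde f,\tilde g$ and, when $f=g$, an equivalence $\cD(\tilde x,\tilde y)_f\simeq\Omega\cO_z(\cC)$.

A functor $\cC\to\K$ is an adjoint localization if and only if it is generating and all $\cO_x(\cC)$ are contractible.
\end{theorem}

\subsection{Reducing $2$-morphisms}

\begin{lemma}\label{lem:reduce}
Let $\cD\to\K$ be saturated, let $f\leq g$ in $\K(x,y)$, and fix $\tilde x,\tilde y$.
\begin{enumerate}
\item If $f$ is an isomorphism, then $\cD(\tilde x,\tilde y)_f$ is the space of paths from $\tilde x$ to $\tilde y$ in $\ob_y\cD$, where $\tilde x$ lies over $y$ through $f$.
\item Suppose that $f\leq g$ reduces along a pair $(m,e)$ at $y$ (respectively at $x$), and let $\tilde m$ be a lift of $m$ with target $\tilde y$ (respectively $\tilde x$). Then $\tilde m$ has an adjoint $\tilde e$ over $e$. Whiskering with $\tilde e$ (respectively $\tilde m$) is an equivalence on $\Map(\tilde f,\tilde g)$ for all lifts $\tilde f,\tilde g$. If $f=g$, it is an equivalence from the fibre over $f$ to the fibre over $ef$ (respectively $fm$).
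\end{enumerate}
\end{lemma}
\begin{proof}
All fibres of mapping categories are spaces. A lift of an isomorphism is a left adjoint whose unit and counit lie over identities, so it is an equivalence. This proves (1).

For (2), by duality we need only treat a lower pair at $y$ with $mef=f$. Saturation gives an adjunction $\tilde m\dashv\tilde e$ over $m\dashv e$, with invertible unit. The counit $\tilde m\tilde e\tilde f\to\tilde f$ lies over an identity and is therefore invertible. Hence
\[
\Map(\tilde f,\tilde g)\simeq\Map(\tilde m\tilde e\tilde f,\tilde g)\simeq\Map(\tilde e\tilde f,\tilde e\tilde g).
\]
For the same reason, composition with $\tilde e$ and with $\tilde m$ are inverse equivalences between the fibres over $f$ and $ef$.
\end{proof}

\begin{lemma}\label{lem:retraction}
Let $\K$ be weakly triangular and let $\cD\to\K$ be saturated and $1$-surjective. Suppose that $a\leq a'$ in $\K(x,y)$ have a common retraction $c$. For all parallel lifts $\tilde a,\tilde a'$ and every composable lift $\tilde c$, whiskering is an equivalence
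\[
\Map(\tilde a,\tilde a')\xrightarrow{\ \simeq\ }\Map(\tilde c\tilde a,\tilde c\tilde a').
\]
\end{lemma}
\begin{proof}
We use well-founded induction on $y$, as permitted by Definition~\ref{def:tri}(1). If $a\leq a'$ is irreducible, then $c$ is an isomorphism and $\tilde c$ is an equivalence. Otherwise it reduces along a proper pair $(m,e)$. This pair is at $y$, because $a$ and $a'$ are monomorphisms. By duality assume that it is lower, so that $mea=a$. Then
\[
\id_x=cmea\leq cmea'\leq ca'=\id_x.
\]
Thus $cm$ is a common retraction of $ea\leq ea'$. Moreover, the $2$-morphism $\tilde c\tilde m\tilde e\to\tilde c$ becomes invertible after composing with $\tilde a$ or with $\tilde a'$. So our map is equivalent to whiskering first with $\tilde e$ and then with $\tilde c\tilde m$. The first step is an equivalence by Lemma~\ref{lem:reduce}, and the second by induction.
\end{proof}

\subsection{A formula for the space of objects}

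The next proposition is the central step. It identifies the space of objects, which changes when adjoints are added, with an invariant which does not.

\begin{proposition}\label{prop:objects}
Let $\K$ be weakly triangular and let $\pi\colon\cD\to\K$ be saturated and $1$-surjective. Then $\ob_x\cD$ is connected and $\kappa\colon\ob_x\cD\to\cO_x(\cD)$ is an equivalence.
\end{proposition}
\begin{proof}
Put $B=\ob_x\cD$. By Lemma~\ref{lem:reduce}(1), $\Map_B(t,t')\simeq\cD(t,t')_{\id}$, so $B$ is connected by $1$-surjectivity. The functor $\pi$ induces transformations
\[
\overline F=\colim_{t\in B}\cD(t,-)\longrightarrow F_x,\qquad
\overline W=\colim_{t\in B}\cD(-,t)\longrightarrow W_x.
\]

\emph{Step 1.} Fix $\tilde y$ over $y$ and a morphism $c\colon y\to x$, and put $S_c=\{a:ca=\id_x\}$. We claim that $\overline F(\tilde y)\to\K(x,y)$ is an equivalence over $S_c$. Choose $t_0\in B$ and a lift $\tilde c\colon\tilde y\to t_0$. Consider the functor
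\[
\cD(t,\tilde y)\times_{\K(x,y)}S_c\longrightarrow S_c\times\Map_B(t,t_0),\qquad
\tilde a\longmapsto(\pi\tilde a,\tilde c\tilde a),
\]
which is natural in $t\in B$. It is fully faithful by Lemma~\ref{lem:retraction}. It is essentially surjective, since $\tilde a(\tilde c\tilde a)^{-1}\gamma$ maps to $(a,\gamma)$ for any lift $\tilde a$ of $a$.

A colimit in $\Cat$ indexed by a space is the total category of the associated fibration, so such colimits commute with base change. Since $\colim_t\Map_B(t,t_0)$ is contractible, passing to the colimit proves the claim.

\emph{Step 2.} For every $V\colon\cD^\op\to\Cat$ with a map $V\to W_x$, we claim that
\[
(V\otimes_\cD\overline F)_{\id}\longrightarrow(V\otimes_\cD F_x)_{\id}
\]
is an equivalence. By Remark~\ref{rem:exp}, both sides preserve colimits in $V$. We may therefore assume that $V=[k]\times\cD(-,\tilde y)$, with the map to $W_x$ given by a chain $c_0\leq\dots\leq c_k$. The target is then the poset $\{(i,a):c_ia=\id_x\}$, and our functor is the base change of $\overline F(\tilde y)\to\K(x,y)$ to it. If $(i,a)\leq(j,a')$ in this poset, then
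\[
\id_x=c_ia\leq c_ia'\leq c_ja'=\id_x,
\]
so $a$ and $a'$ both lie in $S_{c_i}$. By Step 1 our functor is an equivalence over every vertex and every edge of the poset, hence an equivalence.

\emph{Step 3.} Step 2 and its dual for $\pi^\op$ give equivalences
\[
(\overline W\otimes_\cD\overline F)_{\id}\xrightarrow{\ \simeq\ }(\overline W\otimes_\cD F_x)_{\id}\xrightarrow{\ \simeq\ }(W_x\otimes_\cD F_x)_{\id}.
\]
The first term is
\[
\colim_{(t,t')\in B\times B}\cD(t,t')_{\id}\simeq\colim_{(t,t')\in B\times B}\Map_B(t,t'),
\]
and $t\mapsto\id_t$ identifies $B$ with this space. The composite equivalence sends $t$ to the class of $(\id_x,\id_x)$ at $t$, so it is $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma~\ref{lem:gen}, the saturated functor $\cD\to\K$ is $1$-surjective. Proposition~\ref{prop:objects} and Theorem~\ref{thm:adj} give $\ob_x\cD\simeq\cO_x(\cD)\simeq\cO_x(\cC)$. Lift the reflection pairs and the final isomorphism which define the support, and apply Lemma~\ref{lem:reduce}(2) to each reduction. We arrive in $\cD(\tilde z,\tilde z)_{\id}$, which is $\Omega\cO_z(\cC)$ by Lemma~\ref{lem:reduce}(1). This proves the formulas.

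If $\varphi$ is generating and all $\cO_x(\cC)$ are contractible, the formulas show that $\cD\to\K$ is an equivalence. Conversely, if $\cD\simeq\K$, then $\varphi$ is generating by Lemma~\ref{lem:gen}, and $\cO_x(\cC)\simeq\ob_x\K$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $\cD\to\K$ be saturated and $1$-surjective. The unit $u\colon\cD\to\K[\cO(\cD)]$ is an equivalence on each $\ob_x$ by Proposition~\ref{prop:objects}, and its target is saturated over $\K$. Given $f\leq g$, lift a sequence of reductions to $\cD$ and use the images of these lifts in the target. Lemma~\ref{lem:reduce} then identifies the effect of $u$ on fibres of mapping categories, and on spaces of $2$-morphisms, with its effect on path spaces and iterated path spaces of some $\ob_z$. So $u$ is an equivalence. Taking $\cD=\cC\soft{\varphi}$ and using $\cO(\cC)\simeq\cO(\cD)$ proves the first assertion. The values of $\cO(\cD)$ are connected by Proposition~\ref{prop:objects}.

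Now let $T$ have connected values. We claim that $\K[T]\to\K$ is $1$-surjective. Objects lift, and isomorphisms lift with arbitrary endpoints, because $\ob_x\K[T]\simeq T(x)$ is connected. For a reflection pair $(m,e)$, Lemma~\ref{lem:edge} shows that $m$ lifts with any given target, hence with any given endpoints. By saturation so does $e$. Reducing $f\leq f$ writes every $f$ as a composite of such morphisms, which proves the claim. By a triangle identity, the composite
\[
T(x)\simeq\ob_x\K[T]\xrightarrow{\ \kappa\ }\cO_x(\K[T])\longrightarrow T(x)
\]
is the identity. Since $\kappa$ is an equivalence, so is the counit.
\end{proof}

Weak triangularity suffices for the following variant.

\begin{corollary}\label{cor:weak}
Let $\K$ be weakly triangular, and suppose that $K\to\K$ is an adjoint localization. Let $\varphi\colon\cC\to\K$ be a generating functor from an $(\infty,1)$-category with all $\cO_x(\cC)$ contractible. Then $\varphi$ is an adjoint localization.
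\end{corollary}
\begin{proof}
Put $\cD=\cC\soft{\varphi}$. All $\ob_x\cD$ are contractible by Proposition~\ref{prop:objects} and Theorem~\ref{thm:adj}. An equality $f\leq f$ reduces to an equality of isomorphisms, so all fibres $\cD(\tilde x,\tilde y)_f$ are contractible by Lemma~\ref{lem:reduce}. Thus $\cD^{\leq1}\simeq K$. By orthogonality, $K\to\cD$ extends to a section $\sigma$ of $\pi$. As $\iota$ factors through $\cD^{\leq1}$, we have $\sigma\pi\iota\simeq\iota$. Since $\iota$ is an epimorphism, $\sigma\pi\simeq\id$.
\end{proof}

\begin{remark}
The inclusion $K\to\K$ need not be an adjoint localization, even for triangular $\K$. Let $\K$ consist of finite-dimensional vector spaces and linear relations, ordered by inclusion. Subspaces give lower pairs and quotients give upper pairs. In an irreducible inequality $f\leq g$, the relation $f$ is therefore total and surjective, while $g$ is single-valued and injective. So $\K$ is triangular.

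The poset $\K(0,0)$ is a point and all mapping posets have least elements, so $\cO_0(K)\simeq|K|$ by \eqref{eq:bar}. Define
\[
\omega(g,f)=\dim\{v:(0,v)\in f,\ (v,0)\in g\}.
\]
This is a $2$-cocycle on $K$, as one sees from the two projections of the space $\{(v,w):(0,v)\in f,\ (v,w)\in g,\ (w,0)\in h\}$. For subspaces $a,c$ of a line $V$, viewed as relations $0\to V\to0$, we have $\omega(c,a)=\dim(a\cap c)$. This is not the sum of a function of $a$ and a function of $c$, so $\omega$ is not a coboundary. Hence $\cO_0(K)$ is not contractible.
\end{remark}

\subsection{Triangularity is necessary}

\begin{theorem}\label{thm:sharp}
Suppose that $\K$ has finite mapping posets and that every idempotent comparable with an identity splits. If $\K$ is not triangular, there is a saturated generating functor $\cD\to\K$ which is not an equivalence, although all $\ob_x\cD$ are contractible.
\end{theorem}

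Such a functor is its own adjoint completion. It cannot satisfy both the formula for objects and the criterion in Theorem~\ref{thm:formula}, so Theorem~\ref{int:sharp} follows.

\begin{proof}
For a proper reflection pair with $m\colon z\to y$, the map $u\mapsto mue$ embeds $\K(z,z)$ into $\K(y,y)\setminus\{\id\}$. So Definition~\ref{def:tri}(1) holds, and there is an irreducible inequality $\alpha=(f\leq g)$ which is not an equality of isomorphisms.

Let $\cT$ be the category whose objects are the inequalities of $\K$, and whose morphisms from $f_1\leq g_1$ to $f_2\leq g_2$ are the connected components of the poset
\[
\{(u,v):f_2\leq uf_1v,\ \ ug_1v\leq g_2\}.
\]
We claim that $(\id,\id)$ is an isolated point of the poset of maps $\alpha\to\alpha$. If $(u,v)\leq(\id,\id)$, then $f\leq ufv\leq uf\leq f$. By finiteness some power $u^N\leq u\leq\id$ is idempotent. It splits and satisfies $u^Nf=f$, so irreducibility forces $u^N=\id$ and hence $u=\id$. The same argument applies to $v$, and it applies with $g$ when $(u,v)\geq(\id,\id)$.

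It follows that there is no split monomorphism in $\cT$ from $\alpha$ to any $\id_z\leq\id_z$. Indeed, a representative $(u,v)$ would satisfy $ufv=ugv=\id_z$, and a retraction $(u',v')$ would satisfy $u'u=\id$ and $vv'=\id$ by the claim. Then $u$ and $v$ would be invertible, and so would $f=g$.

Let $M(\beta)$ be the free abelian group on $\cT(\alpha,\beta)$, modulo the morphisms which are not split monomorphisms. This is a functor on $\cT$, with $M(\alpha)\neq0$ and $M(\id_z\leq\id_z)=0$. Define a strict $2$-category $\cD$ with the objects and $1$-morphisms of $\K$, and with $M(\beta)$ as its set of $2$-morphisms over $\beta$. To compose two $2$-morphisms in either direction, push both forward to the composite inequality and add. For horizontal composition with $f_2\leq g_2$, the pairs $(f_2,\id)$ and $(g_2,\id)$ define the same morphism of $\cT$, and likewise on the other side. This gives the interchange law.

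Every $2$-morphism over an equality is invertible. The zero section $\K\to\cD$ is bijective on $1$-morphisms and preserves adjunctions. So $\cD\to\K$ is saturated and generating. It is an equivalence on spaces of objects because $M$ vanishes on identities, and it is not an equivalence because $M(\alpha)\neq0$.
\end{proof}

\section{Applications}

The simplex $2$-category $\DD$ is $\Delta$ with the pointwise order on maps. We write $\DD_{\leq N}$ for its full subcategory on $[0],\dots,[N]$, and $\Delta_\inj\subseteq\Delta$ for the subcategory of injections.

The paracyclic $2$-category $\LL$ has the same objects as $\DD$. Its morphisms $[m]\to[n]$ are the monotone maps $f\colon\Z\to\Z$ with $f(i+m+1)=f(i)+n+1$, ordered pointwise. Its underlying category is $\Lambda_\infty$, and it contains $\DD$ by periodic extension. Let $\tau$ denote the automorphism $i\mapsto i+1$ of any object. Every morphism is a power of $\tau$ followed by a map of $\Delta$, and every morphism has both adjoints.

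\begin{theorem}\label{thm:present}
The following functors are adjoint localizations:
\[
\N\to\DD,\quad\{0<\dots<N\}\to\DD_{\leq N},\quad\Delta_\inj\to\DD,\quad\Delta\to\DD,\quad\Lambda_\infty\to\LL,\quad\N\to\LL.
\]
Here the linear orders are mapped to the sequence of cofaces $d_{n+1}\colon[n]\to[n+1]$.
\end{theorem}

\subsection{Presentations of the simplex $2$-category}

\begin{lemma}\label{lem:examples}
The $2$-categories $\DD$ and $\DD_{\leq N}$ are triangular, and $\LL$ is weakly triangular. All functors in Theorem~\ref{thm:present} are generating.
\end{lemma}
\begin{proof}
A proper retract of $[n]$ has smaller index, which gives the chain condition. The pair $(d_{i+1},s_i)$ is lower, and its idempotent moves only $i+1$, to $i$. The pair $(d_i,s_i)$ is upper, and its idempotent moves only $i$, to $i+1$.

Let $f\leq g\colon[m]\to[n]$ be irreducible in $\DD$ or $\DD_{\leq N}$. Then $f$ and $g$ are injective, $f$ takes all the values $1,\dots,n$, and $g$ takes all the values $0,\dots,n-1$. In particular $f(0)\leq g(0)=0$. So $f$ is bijective and $f=g=\id$. In $\LL$, conjugates of these pairs by $\tau$ move any given residue class up or down. So there both members of an irreducible inequality are bijective.

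The iterated right adjoints of $d_{n+1}$ are $s_n,d_n,\dots,s_0,d_0$, and these maps generate $\Delta$. In $\LL$ the map $d_0=\tau d_{n+1}$ has the right adjoint $s_n\tau^{-1}$. We have $s_n\tau^{-1}d_{n+1}=\tau^{-1}$, and the adjoint of this map is $\tau$.
\end{proof}

\begin{lemma}\label{lem:contractible}
The poset $R_{[n]}([k])$ has contractible realization in $\DD$ for $k\geq n$, and in $\LL$ for $k>n$.
\end{lemma}
\begin{proof}
Encode $(a,c)$ by $\xi_{2i}=a(i)-i$ and $\xi_{2i+1}=\max c^{-1}(i)-i$. In $\DD$ this gives all integer sequences $0\leq\xi_0\leq\dots\leq\xi_{2n}\leq k-n$. In $\LL$ it gives all weakly increasing $\xi\colon\Z\to\Z$ with $\xi_{j+2n+2}=\xi_j+k-n$; in this case we change coordinates periodically. Going up in the poset means increasing the even coordinates and decreasing the odd ones.

For any such sequence $w$, the coordinatewise minimum $\rho_w(\xi)=\min(\xi,w)$ is a monotone self-map of the poset. If $w$ and $w'$ differ in one coordinate, then $\rho_w$ and $\rho_{w'}$ are comparable and hence homotopic. Given a nonempty finite subposet, let $w^+$ and $w^-$ be its coordinatewise maximum and minimum. On this subposet $\rho_{w^+}$ is the inclusion and $\rho_{w^-}$ is constant.

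It remains to pass from $w^+$ to $w^-$ one coordinate at a time. Suppose that $w\geq w^-$ coordinatewise and $w_j>w^-_j$. Let $j'$ be the least index with $w_{j'}=w_j$; in the periodic case it exists because $k>n$. Then $w_{j'}>w^-_{j'}$, and lowering $w_{j'}$ by one gives another sequence of the required kind. This process ends at $w^-$. Thus the inclusion of every finite subposet is null-homotopic.
\end{proof}

In particular $\cR(\DD)\simeq\N^\op$. By Theorem~\ref{thm:model}, saturated generating functors to $\DD$ are classified by towers of connected spaces.

\begin{proof}[Proof of Theorem \ref{thm:present} for $\DD$ and $\DD_{\leq N}$]
By Theorem~\ref{thm:formula} and Lemma~\ref{lem:examples}, we must show that $\cO_{[n]}$ of each source is contractible. Since $\cO$ preserves colimits, Lemma~\ref{lem:edge} and induction on $k$ give
\begin{equation}\label{eq:chain}
\cO_{[n]}(\{0<\dots<k\})\simeq|R_{[n]}([k])|,\qquad\cO_{[n]}(\N)\simeq\colim_k|R_{[n]}([k])|.
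\end{equation}
Lemma~\ref{lem:contractible} now settles the first two cases.

Let $\cC$ be $\Delta$ or $\Delta_\inj$. Interchanging the two realizations in \eqref{eq:bar} gives $\cO_{[n]}(\cC)\simeq\colim_{[q]\in\Delta^\op}|B_q|$ for the following categories $B_q$. An object consists of $[k]$ and chains
\[
a_0\leq\dots\leq a_q\colon[n]\to[k],\qquad c_0\leq\dots\leq c_q\colon[k]\to[n]
\]
with $c_ia_i=\id$. A morphism is a map $u$ in $\cC$ with $ua_i=a'_i$ and $c'_iu=c_i$.

Since $c_0a_0\leq c_ia_j\leq c_qa_q$, we have $c_ia_j=\id$ for all $i,j$. Hence $(t,j)\mapsto a_j(t)$ is a monotone map $a\colon L\to[k]$ from the lexicographically ordered set $L=[n]\times[q]$, and each $c_ia$ is the projection $L\to[n]$. For $\cC=\Delta$, this says that $L$ is an initial object of $B_q$.

For $\cC=\Delta_\inj$, each component of $B_q$ has an initial object, namely the image of $a$. The components correspond to the ordered quotients of $L$ over $[n]$, that is, to $(n+1)$-tuples of surjections out of $[q]$. So $\cO_{[n]}(\Delta_\inj)\simeq|E|^{n+1}$, where $E$ is the simplicial set obtained by freely adding degeneracies to the terminal semisimplicial set. The space $|E|$ is the fat realization of a point, which is contractible.
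\end{proof}

\subsection{Presentations of the paracyclic $2$-category}\label{sec:para}

The inequalities $\id<\tau^k$ are irreducible, so $\LL$ is not triangular. To use Corollary~\ref{cor:weak}, we first treat $\Lambda_\infty\to\LL$ directly. Let $\Sp(x,y)$ be the category of spans $x\xleftarrow{u}z\xrightarrow{v}y$ in $\Lambda_\infty$, and let $u^R$ denote the right adjoint of $u$.

\begin{lemma}\label{lem:spans}
The functor $\Sp(x,y)\to\LL(x,y)$ sending $(u,v)$ to $vu^R$ is a composite of two localizations.
\end{lemma}
\begin{proof}
Let $x=[m]$ and $y=[n]$. Call a subset of $\Z^2$ \emph{invariant} if it is stable under the translations by $\pm(m+1,n+1)$. Order $\Z^2$ by putting $(i,j)\preceq(i',j')$ when $i\geq i'$ and $j\leq j'$. Lower sets, maximal elements and antichains refer to this order. Put $p^+=p+(-1,1)$, and call a subset \emph{thin} if it contains no $p,p'$ with $p^+\preceq p'$. Equivalently, it is totally ordered for the usual product order.

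Let $A$ be the poset of nonempty invariant thin subsets. Taking the image of $(u,v)$ defines a functor $\Sp(x,y)\to A$. It is a localization, since it has a fully faithful right adjoint given by the jointly injective spans.

The assignment $f\mapsto\{(i,j):j\leq f(i)\}$ identifies $\LL(x,y)$ with the poset $P$ of invariant lower sets other than $\emptyset$ and $\Z^2$. Each $I\in P$ is generated by its set $\max I$ of maximal elements. Since $vu^R$ is the least $f$ with $v\leq fu$, it remains to show that the map $A\to P$ sending $S$ to the lower set ${\downarrow}S$ it generates is a localization.

\emph{Step 1.} For $I\in P$, put $\partial I=\{p\in I:p^+\notin I\}$. This set is thin and contains $\max I$. We claim that a chain $I_0\subseteq\dots\subseteq I_q$ lifts to $A$ if and only if
\begin{equation}\label{eq:rim}
\max I_k\subseteq\partial I_q\quad\text{for all }k,
\end{equation}
and that it then has a least lift. Any lift satisfies $S_k\supseteq\bigcup_{l\leq k}\max I_l$, and $S_q\subseteq\partial I_q$ because $S_q$ is thin and generates $I_q$. Conversely, under \eqref{eq:rim} these unions are thin and form a lift.

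Let $Q$ be the simplicial subset of the nerve $NP$ formed by the liftable chains, and let $\mathcal W$ be the class of maps in $A$ inverted in $P$. In degree $q$, the Rezk nerve of $(A,\mathcal W)$ is the realization of the category of chains $[q]\to A$ and pointwise maps in $\mathcal W$. By the claim, it is equivalent to the set $Q_q$. The Rezk nerve presents $A[\mathcal W^{-1}]$ by \cite[Theorem 3.8]{MG}. By the comparison of simplicial sets with Segal spaces \cite{JT}, it suffices to show that $Q\to NP$ is inner anodyne.

\emph{Step 2.} Let $D\subseteq\Z^2$ be an invariant subset with finitely many orbits which is not an antichain. Its chains are finite, since orbits are antichains. The poset of nonempty proper invariant lower sets $L$ of $D$ is then contractible, by the zig-zag
\[
L\supseteq L\cap\min D\subseteq\min D.
\]

\emph{Step 3.} We attach to $Q$ the nerves of the closed intervals $[I,I']$, for $I\subsetneq I'$, in increasing order of the finite number of orbits in $D=I'\setminus I$. Let $V$ be the nerve of the open interval. When the interval is attached, the part of $\{I\}\star V\star\{I'\}$ already present consists of $\{I\}\star V$, of $V\star\{I'\}$, and of the chains in $Q$ containing both endpoints.

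Suppose that $D$ is an antichain. If $I\subseteq I''\subseteq I'$ and some $p\in\max I''$ had $p^+\in I'$, then $p+(0,1)\prec p^+$ would both lie in $D$. So the whole interval lies in $Q$, and there is nothing to attach.

Suppose that $D$ is not an antichain, so that $V$ is contractible by Step 2. For $U\subseteq V$, consider the inclusion
\begin{equation}\label{eq:join}
(\{I\}\star V)\cup(V\star\{I'\})\cup(\{I\}\star U\star\{I'\})\subseteq\{I\}\star V\star\{I'\}.
\end{equation}
This construction takes a horn $\Lambda^r_k\subseteq\Delta^r$ to the inner horn $\Lambda^{r+2}_{k+1}\subseteq\Delta^{r+2}$. It is compatible with pushouts, transfinite composites and retracts. So \eqref{eq:join} is inner anodyne whenever $U$ is contractible. If the edge $I\subset I'$ is not in $Q$, we attach one triangle $I\subset I''\subset I'$ along its inner horn and take $U=\{I''\}$.

If that edge is in $Q$, then by \eqref{eq:rim} the part already present has the form \eqref{eq:join}, where $U$ is the nerve of the poset of intermediate $I''$ with $\max I''\subseteq\partial I'$. Put $D'=\partial I'\setminus I$. The maps $I''\mapsto I''\cap D'$ and $L\mapsto I\cup{\downarrow}L$ identify this poset with the poset of nonempty proper invariant lower sets of $D'$. Since $D$ is an upper set of $I'$ and is not an antichain, it contains an element $p$ covered by some $p'\in\max I'$. Then $p'\prec p^+$, so $p$ and $p'$ both lie in $D'$. By Step 2, $U$ is contractible.
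\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:present} for $\LL$]
Put $K=\Lambda_\infty$, let $K\xrightarrow{\iota}\cD\xrightarrow{\pi}\LL$ be the adjoint completion, and fix $y$. Let $p\colon\cE\to\cE_0$ be the map of cartesian fibrations over $K$ classified by $\cD(\iota-,\iota y)\to\LL(-,y)$. It is fibrewise conservative. Every morphism $u$ of $K$ becomes a left adjoint in $\cD$. Both fibrations are therefore also cocartesian, with transport given by precomposition with $u^R$, and $p$ preserves cocartesian morphisms.

The identity of $\iota y$ determines a functor $K_{/y}\to\cE$ over $K$. It extends to a map of cocartesian fibrations out of the free cocartesian fibration on $K_{/y}$ \cite[Theorem 4.5]{GHN}, whose fibre over $x$ is $\Sp(x,y)$. On fibres, its composite with $p$ is the functor of Lemma~\ref{lem:spans}. Pointwise localizations are left orthogonal to pointwise conservative maps in $\Fun(K,\Cat)$. So $p$ has a section $\sigma$ with $\sigma(\id_y)\simeq\id_{\iota y}$.

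A fibrewise conservative map of cartesian fibrations reflects cartesian morphisms, so $\sigma$ preserves them. It thus defines a section of $\cD(\iota-,\iota y)\to\LL(-,y)$. By Lemma~\ref{lem:lifting} applied to $\iota^\op$, this extends to a section of
\[
\pi\colon\cD(-,\iota y)\longrightarrow\LL(\pi-,y).
\]
The endomorphism $\sigma\pi$ fixes $\id_{\iota y}$, so it is the identity by the Yoneda lemma. Since $\iota$ is essentially surjective, $\pi$ is fully faithful and hence an equivalence.

Formula \eqref{eq:chain} also holds over $\LL$. The case of $\N\to\LL$ now follows from Lemmas~\ref{lem:examples} and \ref{lem:contractible} and Corollary~\ref{cor:weak}.
\end{proof}

\subsection{Lifting from the homotopy category}

Recall that $X\colon K\to h\cX$ is admissible if $X(d_{i+1})\dashv X(s_i)\dashv X(d_i)$ in $\cX$ for every codegeneracy $s_i$ of $K$.

\begin{theorem}\label{thm:lift}
Let $\cC\to\K$ be one of the functors in Theorem~\ref{thm:present}. Then $\Fun(\K,\cX)\to\Fun(\cC,\cX)$ is a locally full inclusion for every $\cX$.
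\begin{enumerate}
\item A functor $\cC\to\cX$ lies in its image if and only if the induced functor $\cC\to h\cX$ extends to an admissible $X\colon K\to h\cX$. Its extension to $\K$ then induces $X$.
\item For $F,G\colon\K\to\cX$, a transformation $\alpha\colon F|_\cC\to G|_\cC$ lies in its image if and only if its components commute in $h\cX$ with all morphisms of $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{lem:formal}, and both conditions are clearly necessary. Call the adjunctions $d_{i+1}\dashv s_i$ and $s_i\dashv d_i$ \emph{basic}. Every left adjoint in $\K$ is a surjection followed by an injection, each of which is a composite of isomorphisms and basic left adjoints. For $\DD$ this holds because left adjoints are the maps preserving $0$, and for $\LL$ because $d_0=\tau d_{n+1}$. The same holds for right adjoints.

(1) Choose representatives $\tilde d_i,\tilde s_i$ of $X(d_i),X(s_i)$, and choose a unit and counit in $\cX$ for each basic adjunction. Define subcategories
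\[
\cB(x,y)\subseteq\K(x,y)\times\cX(Xx,Xy)
\]
as follows. The objects are the pairs $(f,\tilde f)$ such that $\tilde f$ represents $X(f)$. The morphisms are generated by equivalences and by the whiskerings, with such pairs, of the chosen units and counits, each lying over the corresponding inequality. These subcategories are closed under horizontal composition. They define an $(\infty,2)$-category $\cB\to\K\times\cX$, through which $\cC$ factors. It suffices to show that $\cB\to\K$ is saturated, since orthogonality then gives a section under $\cC$.

The basic adjunctions lift to $\cB$, lifts of isomorphisms are equivalences, and any two lifts of a $1$-morphism are equivalent. So $\cB\to\K$ reflects left and right adjoints.

If a composite of $2$-morphisms lies over an equality, then so does each factor. It therefore remains to show that a generating $2$-morphism over an equality is invertible. Let $(d,s)$ be the coface and codegeneracy in a basic adjunction. Since $\tilde s\tilde d\simeq\id$, the (co)unit relating $\tilde s\tilde d$ and $\id$ is invertible by Proposition~\ref{prop:known}(3). Let $\theta$ be the other one, which relates $\tilde d\tilde s$ and $\id$. By the triangle identities, $\theta\tilde d$ and $\tilde s\theta$ are invertible.

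Suppose that $\tilde a\theta\tilde b$ lies over an equality, so that $adsb=ab$. The map $ds$ moves only the element (or residue class) $p$ omitted by $d$, and sends it to the neighbour $p'$ with $s(p)=s(p')$. Hence either $b$ omits $p$, or $a(p)=a(p')$. In the first case $b$ factors through $d$, so $\tilde b$ factors through $\tilde d$ up to equivalence. In the second case $a$ factors through $s$, so $\tilde a$ factors through $\tilde s$. In both cases $\tilde a\theta\tilde b$ is invertible.

(2) Form the pullback $\K\times_{\cX\times\cX}\Fun([1],\cX)$ along $(F,G)$, and let $\cB'$ be its full subcategory on the objects $(x,\alpha_x)$. Then $\alpha$ lifts $\cC\to\K$ to $\cB'$, and again it suffices to show that $\cB'\to\K$ is saturated. It clearly reflects invertible $2$-morphisms. A $1$-morphism over $f\colon x\to y$ is a square $G(f)\alpha_x\simeq\alpha_yF(f)$, and by hypothesis such a square exists for every $f$. By Proposition~\ref{prop:known}(2), we must show that each square over a left or right adjoint is adjointable.

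This is clear over an isomorphism. Over a basic adjoint it is Proposition~\ref{prop:known}(4). Now let $f=f_1f_2$, where $f_1$ is a coface or an isomorphism. Postcomposition with $G(f_1)$ is fully faithful, so every square over $f$ is the composite of any chosen square over $f_1$ with some square over $f_2$. Squares factor similarly when $f_2$ is a codegeneracy or an isomorphism, since precomposition with $F(f_2)$ is then fully faithful. By the factorization at the start of the proof, every square over an adjoint is thus a composite of adjointable squares.
\end{proof}

When $\cC=K$, the condition in (2) is automatic. Restriction is then fully faithful, with image the coherent diagrams which are admissible. For $K=\Delta$ this is \cite[Theorem 5.21]{Ab}.

\begin{corollary}\label{cor:lift}
Let $\K$ be $\DD$, $\DD_{\leq N}$ or $\LL$. Every admissible diagram $K\to h\cX$ lifts to a functor $\K\to\cX$. Every map between admissible diagrams lifts to a map between any chosen lifts. In particular, lifts are unique up to equivalence.
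\end{corollary}
\begin{proof}
The categories $\N$ and $\{0<\dots<N\}$ are free on graphs. Diagrams of these shapes in $h\cX$, and maps between them, therefore lift to $\cX$. Now apply Theorem~\ref{thm:lift}.
\end{proof}

The corresponding statements for contravariant diagrams follow by replacing $\cX$ with $\cX^\op$.

\subsection{Lax-idempotent algebras}

Adding the empty ordinal gives $\Delta_{\inj,+}\subseteq\Delta_+\subseteq\DD_+$, which are monoidal under ordinal sum. The first two are the free monoidal $(\infty,1)$-categories on a pointed object and on an associative algebra.

\begin{corollary}\label{cor:kz}
Let $\eta\colon\mathbf 1\to A$ be a morphism in a monoidal $(\infty,2)$-category $\cM$. Suppose that $\eta$ is the unit of a monoid in $h\cM$ whose multiplication satisfies $A\otimes\eta\dashv\mu\dashv\eta\otimes A$. Then the space of monoidal functors $\DD_+\to\cM$ extending $\eta$ is contractible. In particular, the monoid lifts to an associative algebra in $\cM$.
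\end{corollary}
\begin{proof}
By \cite[Corollary 5.35]{Ab} and its proof, $\DD_+\simeq\DD\sqcup_\Delta\Delta_+$. Since $\Delta_\inj\to\Delta$ is coinitial \cite[Lemma 6.5.3.7]{HTT}, we also have $\Delta_+\simeq\Delta\sqcup_{\Delta_\inj}\Delta_{\inj,+}$. So $j\colon\Delta_{\inj,+}\to\DD_+$ is a cobase change of $\Delta_\inj\to\DD$, and hence an adjoint localization.

The morphism $\eta$ determines a monoidal functor $Y\colon\Delta_{\inj,+}\to\cM$. The monoid structure extends $Y|_{\Delta_\inj}$ to a cosimplicial object in $h\cM$, which is admissible because tensoring with an object preserves adjunctions. By Theorem~\ref{thm:lift} and the pushout above, the underlying functor of $Y$ extends along $j$.

Regard monoidal $(\infty,2)$-categories as simplicial objects $[k]\mapsto\cM^k$. By the end formula for natural transformations, the space of monoidal extensions of $Y$ is a limit of spaces of extensions of the composites
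\[
(\Delta_{\inj,+})^k\xrightarrow{\ Y^k\ }\cM^k\longrightarrow\cM^l
\]
along $j^k$. Each of these spaces is nonempty, and $j^k$ is an epimorphism by Lemma~\ref{lem:formal}. So each is contractible, and so is their limit. Restricting to $\Delta_+$ gives the required algebra.
\end{proof}

\end{document}
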